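\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Maximality by mollification]{Maximality of Laplacian algebras by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mendes and Radeschi that Laplacian algebras are maximal. It consists of one convolution, the Stone--Weierstrass Theorem, and a dimension count, and it uses no spherical harmonics, spectral theory, or orthogonal projections. A variant gives their local criterion for a separating set to generate, without the geometry of manifold submetries.
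\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Recognizing algebras of invariants}
Let $V=\R^n$, $n\geq 1$, with its standard inner product, and write $r^2=\sum_i x_i^2$ and $\Delta=\sum_i\partial^2/\partial x_i^2$. A sub-algebra $A$ of the polynomial algebra $\R[V]$ is \emph{Laplacian} when $r^2\in A$ and $\Delta A\subset A$. The model is the algebra of invariants of a compact group of orthogonal transformations. Other examples come from singular Riemannian foliations and manifold submetries, see \cite{MR20}.

An algebra of invariants has a second property: it can be recovered from its level sets. Write $x\sim_A y$ when each element of $A$ takes the same value at $x$ and at $y$. The polynomials that are constant on the $\sim_A$-classes form the largest algebra defining this equivalence relation, and $A$ is called \emph{maximal} when it equals that algebra.

\subsection*{Maximality of Laplacian algebras}
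Mendes and Radeschi conjectured in \cite{MR20}, and proved in \cite[Theorem A]{MR23}, that the first property implies the second:

\begin{maintheorem}[Mendes--Radeschi]\label{MT:maximality}
Every Laplacian algebra $A\subset\R[V]$ is maximal. That is, a polynomial that is constant on each $\sim_A$-class belongs to $A$.
\end{maintheorem}

The purpose of this note is to give a simpler proof. We know of two earlier arguments. Both work on the unit sphere $SV$, and show that a counterexample would yield a non-zero function that is $L^2$-orthogonal to $A$, in conflict with the Stone--Weierstrass Theorem.

The original proof \cite[Section 2]{MR23} obtains this orthogonality from an auxiliary inner product on polynomials. It compares that product with the $L^2$ product by means of the decomposition into spherical harmonics and Schur's Lemma, after adjusting degrees and parities.

Lin, Mendes and Radeschi \cite[Section 3]{LMR25} later proved an analogue on compact homogeneous spaces, more briefly, using the eigenspaces of the Laplace--Beltrami operator. On $SV$ their result concerns restrictions of polynomials, and several steps separate it from Theorem \ref{MT:maximality}. One identifies these restrictions with finite sums of eigenfunctions, checks that $A|_{SV}$ is preserved by the Laplace--Beltrami operator, and reduces to a homogeneous polynomial $f$. One then homogenizes an identity on $SV$ to get $r^{2k}f\in A$ for some $k$, and finally shows that the factor $r^{2k}$ can be cancelled.

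The proof below is specific to Euclidean space, and needs none of these steps. From \cite{MR20, MR23} it keeps two ideas: the commutator argument showing that $A$ is graded, and the use of the Stone--Weierstrass Theorem. The new step is the passage from approximation to membership in $A$.

\subsection*{Application to separating sets}
With one more choice made in the proof, the hypothesis only has to be checked on an open set:

\begin{maintheorem}\label{MT:local}
Let $A\subset\R[V]$ be a Laplacian algebra, and $U\subset V$ a non-empty open set that is a union of $\sim_A$-classes. A polynomial that is constant on each class contained in $U$ belongs to $A$.
\end{maintheorem}

This gives the sufficient condition of \cite[Section 4]{MR23} for a local separating set to generate, see Remark \ref{R:separating}. There it is proved using geodesics and the correspondence between Laplacian algebras and manifold submetries.

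\subsection*{Sketch of the proofs}
A polynomial $f$ as in Theorem \ref{MT:maximality} is a uniform limit, on a ball, of elements of $A$. The difficulty is that uniform convergence does not control coefficients. For example, on $[-1,1]$ the polynomial $t$ is a uniform limit of elements of $\R[t^2,t^3]$, none of which has a linear term.

Convolution with a bump function turns uniform convergence into convergence of every coefficient. If the bump function is radial, the convolution acts on polynomials as $1+c_1\Delta+c_2\Delta^2+\cdots$, so it is injective and preserves $A$. Since $A$ is graded, it is closed under coefficientwise limits in $\R[V]$, and the theorem follows.

Both facts about convolution are classical. The first is the usual way to prove derivative estimates for harmonic functions, and the second is a form of Pizzetti's formula \cite{Pizzetti}. For Theorem \ref{MT:local}, we multiply by a cut-off function and take the bump function to be Gaussian on its support.

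\subsection*{Organization of the paper}
Section \ref{S:maximality} is the whole proof of Theorem \ref{MT:maximality}. Section \ref{S:separating} treats Theorem \ref{MT:local} and separating sets.

\section{Proof of maximality}\label{S:maximality}

Throughout, $A$ is a Laplacian algebra. It contains the constants, because $\Delta r^2=2n$. For a subspace $W\subset\R[V]$, we write $W_{\leq d}$ for the finite-dimensional space of its elements of degree at most $d$.

Beyond calculus and linear algebra, we use only the Stone--Weierstrass Theorem \cite[Theorem 4.45]{Folland}: \emph{an algebra of continuous real functions on a compact Hausdorff space, which contains the constants and separates points, is uniformly dense in the space of all continuous real functions.}

\subsection{Homogeneous components}

\begin{lemma}\label{L:graded}
The homogeneous components of an element of $A$ lie in $A$.
\end{lemma}
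\begin{proof}
The operator $f\mapsto\Delta(r^2f)-r^2\Delta f=2nf+4\sum_i x_i\,\partial f/\partial x_i$ preserves $A$, and multiplies homogeneous polynomials of degree $j$ by $2n+4j$. These eigenvalues are distinct, so each homogeneous component of $f$ is obtained by applying to $f$ a polynomial in this operator.
\end{proof}

\subsection{Radial mollification}
Fix a closed ball $D$ centered at the origin, and a smooth radial function $\varphi:V\to\R$ that vanishes outside $D$ and has integral $1$. For $f\in\R[V]$, set
\begin{equation}\label{E:M}
Mf(x)=\int_V\varphi(y)f(x+y)\,dy=\int_V\varphi(y-x)f(y)\,dy .
\end{equation}

\begin{lemma}\label{L:Pizzetti}
There are constants $c_k$ such that $Mf=f+c_1\Delta f+c_2\Delta^2f+\cdots$, a finite sum, for every $f\in\R[V]$.
\end{lemma}
\begin{proof}
Taylor expansion of $f(x+y)$ in $y$ gives $Mf=\sum_j m_j(\partial)f/j!$, where $m_j(\xi)=\int_V\varphi(y)\scal{y,\xi}^j\,dy$ and $\partial=(\partial/\partial x_1,\ldots,\partial/\partial x_n)$. The polynomial $m_j$ is homogeneous of degree $j$, and it is radial because $\varphi$ is. Hence it is zero for odd $j$, and a multiple of $|\xi|^{2k}$ for $j=2k$. Finally, $m_0=1$.
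\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem \ref{MT:maximality}]
Let $B\supset A$ be the algebra of polynomials that are constant on the $\sim_A$-classes. Fix $d\geq0$, and let $Tf$ be the sum of the terms of degree at most $d$ in $Mf$. Lemmas \ref{L:graded} and \ref{L:Pizzetti} give
\begin{equation}\label{E:TA}
T(A)\subset A_{\leq d}.
\end{equation}
Differentiating the last integral in \eqref{E:M} at $x=0$ gives
\begin{equation}\label{E:T}
Tf(x)=\sum_{|\alpha|\leq d}\frac{(-x)^\alpha}{\alpha!}\int_D f\,\partial^\alpha\varphi ,
\end{equation}
so $T:\R[V]\to\R[V]_{\leq d}$ is continuous for uniform convergence on $D$.

The elements of $B$ descend to continuous functions on the compact space $D/\!\sim_A$. Those of $A$ separate its points, so this space is Hausdorff, and by the Stone--Weierstrass Theorem each $f\in B$ is the uniform limit on $D$ of a sequence $a_k\in A$. Then $Tf=\lim Ta_k$ lies in $A_{\leq d}$, by \eqref{E:TA} and because a finite-dimensional subspace is closed.

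If $f\neq0$ has degree at most $d$, then by Lemma \ref{L:Pizzetti} the polynomial $Tf=Mf$ has the same top-degree part as $f$, so it is not zero. Thus $T$ maps $B_{\leq d}$ injectively into its subspace $A_{\leq d}$. Comparing dimensions, $A_{\leq d}=B_{\leq d}$. This holds for every $d$, so $A=B$.
\end{proof}

\section{Local separating sets}\label{S:separating}

Formula \eqref{E:T} defines $Th$ for every continuous function $h$ on $D$. The approximation argument above shows that $Th\in A_{\leq d}$ whenever $h$ is constant on the $\sim_A$-classes in $D$. We now use the freedom in the choice of $D$ and $\varphi$.

\begin{proof}[Proof of Theorem \ref{MT:local}]
Let $\Omega$ be an open ball centered at the origin that meets $U$. Since $r^2\in A$, it is a union of classes, so after replacing $U$ with $U\cap\Omega$ we may assume $U\subset\Omega$. Take $D$ of larger radius than $\Omega$, and $\varphi$ equal to a positive multiple of $e^{-r^2}$ on $\Omega$.

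The image of $U$ in the compact Hausdorff space $D/\!\sim_A$ is open. Urysohn's Lemma therefore provides a continuous function $\chi:D\to[0,1]$ that is constant on classes, vanishes outside $U$, and is not identically zero.

Let $B'\supset A$ be the algebra of polynomials that are constant on the classes in $U$. For $f\in B'$, the function $\chi f$ is constant on all classes in $D$. Hence $f\mapsto T(\chi f)$ maps $B'_{\leq d}$ into $A_{\leq d}$, and as before it suffices to show that this map is injective.

Suppose $f\in B'_{\leq d}$ and $T(\chi f)=0$. By \eqref{E:T}, we have $\int_\Omega\chi f\,\partial^\alpha(e^{-r^2})=0$ for $|\alpha|\leq d$. The polynomials $e^{r^2}\partial^\alpha(e^{-r^2})$ have top-degree parts $(-2x)^\alpha$, so those with $|\alpha|\leq d$ span $\R[V]_{\leq d}$. It follows that $\int_\Omega\chi f^2e^{-r^2}=0$. Thus $f$ vanishes on the non-empty open set $\{\chi>0\}$, and $f=0$.
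\end{proof}

\begin{remark}\label{R:separating}
Let $\mathcal{F}$ be any partition of $V$, for instance into the orbits of a compact group or the fibers of a manifold submetry. Let $\mathcal{S}$ be a set of polynomials that are constant on the members of $\mathcal{F}$, with $r^2\in\mathcal{S}$, and let $A$ be the algebra it generates. Suppose that $\Delta f$ and $\scal{\nabla f,\nabla g}$ lie in $A$ for all $f,g\in\mathcal{S}$. Then $A$ is Laplacian, by the chain rule.

Suppose also that $\mathcal{S}$ is \emph{locally separating}: some non-empty open set is a union of $\sim_A$-classes, each of which is a member of $\mathcal{F}$. Then Theorem \ref{MT:local} shows that $\mathcal{S}$ generates the algebra of all polynomials that are constant on the members of $\mathcal{F}$.
\end{remark}

\end{document}
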